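\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\wh}{\widehat}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{Isomorphism and non-isomorphism for profinite completions of complex braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the braid groups of the irreducible complex reflection groups up to isomorphism of their profinite completions. Two of them that have the same finite quotients are isomorphic, except within the family $B(de,e,n)$ with $d\geq 2$ and $n\geq 3$, where the finite quotients record exactly $n$ and $\gcd(e,n)$. That family contains non-isomorphic groups with the same finite quotients, so a question of Marin has a negative answer. The completions are separated by calculations in the abelianisations of subgroups of finite index.
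\end{abstract}
\end{frontmatter}

\section{Introduction}

This article determines when the braid groups of two irreducible complex reflection groups have the same finite quotients. For finitely generated groups, that is the same as having isomorphic profinite completions \cite{DFPR}. Marin \cite[Question 3]{Marin} asked whether complex braid groups are distinguished by their completions. We show that they are not, and we find all of the coincidences between completions in the irreducible case.

Let $W\leq \mathrm{GL}(V)$ be a finite irreducible complex reflection group, and let $M$ be the complement in $V$ of its reflecting hyperplanes. The braid group of $W$ is $B(W)=\pi_1(M/W)$. In the notation of Shephard and Todd (see \cite{LT}), $W$ is either a monomial group $G(de,e,n)$, whose braid group we denote by $B(de,e,n)$, or one of the exceptional groups $G_4,\ldots,G_{37}$. The real groups give the irreducible Artin groups of spherical type. For example, $B(1,1,n)$ is the classical braid group $\Br_n$, and $B(2,1,n)$ and $B(2,2,n)$ are the Artin groups of types $\mathsf{B}_n$ and $\mathsf{D}_n$.

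Different reflection groups can have the same braid group. We shall use the following known isomorphisms.
\begin{itemize}
\item[(a)] In rank one, $B(W)\cong\Z$. In rank two, $B(W)$ is isomorphic to one of $B(m,m,2)$ with $m\geq 3$, $B(4,2,2)$, $B(G_{12})$ and $B(G_{22})$ \cite{Bannai}.
\item[(b)] The braid groups of $G_{25}$, $G_{26}$ and $G_{32}$ are isomorphic to $B(1,1,4)$, $B(2,1,3)$ and $B(1,1,5)$, respectively \cite{OS}.
\item[(c)] We have $B(de,e,n)\cong B(2e,e,n)$ for all $d\geq 2$ \cite{BMR}, and $B(2,2,3)\cong B(1,1,4)$.
\end{itemize}

The closest earlier result on Marin's question was obtained independently by Gavazzi, Haladjian and Paris \cite{GHP} and by Hughes, Ng, Ragosta, Scherich and Verberne \cite{HNRSV}. It says that the irreducible Artin groups of spherical type are distinguished from one another by their finite quotients, which settles the case of real $W$. Those Artin groups had been classified up to isomorphism by Paris \cite{Paris}. For non-real $W$, Callegaro and Marin \cite{CM} proved many non-isomorphisms between the discrete groups, mainly by computing homology. As far as we know, it has not been shown that the completions determine this homology for the exceptional groups. We note also that $\Br_n$ ($n\geq 4$) is not determined by its finite quotients among all finitely presented residually finite groups \cite{NB}.

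We have two main results. The first, proved in Section~\ref{sec:isoms}, supplies the coincidences.

\begin{theorem}\label{thm:isom}
Let $n\geq 3$ and $e,e'\geq 1$. If $\gcd(e,n)=\gcd(e',n)$, then $B(2e,e,n)$ and $B(2e',e',n)$ have isomorphic profinite completions.
\end{theorem}

The second, proved in Section~\ref{sec:nonisoms}, says that there are no others.

\begin{theorem}\label{thm:nonisom}
No two of the following groups have isomorphic profinite completions:
\begin{itemize}
\item[(1)] $\Z$, $B(m,m,2)$ for $m\geq 3$, $B(4,2,2)$, $B(G_{12})$ and $B(G_{22})$;
\item[(2)] $B(2g,g,n)$ for $n\geq 3$ and $g$ dividing $n$, and $B(G_{28})$;
\item[(3)] $B(e,e,n)$ for $e\geq 1$, $n\geq 3$ and $(e,n)\neq(1,3),(2,3)$;
\item[(4)] $B(G_k)$ for $k=23,24,27,29,30,31,33,34,35,36,37$.
\end{itemize}
\end{theorem}

By (a)--(c) and Theorem~\ref{thm:isom}, the braid group of any irreducible $W$ has the same finite quotients as exactly one group in this list. It is isomorphic to that group unless it is of the form $B(2e,e,n)$ with $n\geq 3$.

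To answer Marin's question we must also know that Theorem~\ref{thm:isom} sometimes relates non-isomorphic groups. We check this in Subsection~\ref{sub:genuine}, using a theorem of Korkmaz on mapping class groups, and obtain the following.

\begin{corollary}\label{cor:marin}
The residually finite groups $B(2,1,5)$ and $B(4,2,5)$ have the same finite quotients and are not isomorphic. More generally, an irreducible Artin group of spherical type is determined by its finite quotients among the braid groups of irreducible complex reflection groups if and only if it is not of type $\mathsf{B}_n$ with $n=5$ or $n\geq 7$.
\end{corollary}

Our approach to Theorem~\ref{thm:nonisom} comes from the article \cite{BHNR} of Baumeister, Holt, Neaime and Rees. They separate certain interval groups from the Artin group of type $\mathsf{D}_n$ by showing that each has essentially one surjection to $\Sym(n)$, pulling back a subgroup of $\Sym(n)$, and computing its abelianisation for all $n$ at once. An invariant of this kind depends only on the profinite completion, and so it is suited to Marin's question.

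We adapt their method in two ways. We compute in the abelianisations by means of winding numbers, in place of Reidemeister--Schreier rewriting. We also record the positions in those abelianisations of the central elements of the completion and their roots. This yields invariants even when the subgroups used are not known to correspond under an isomorphism. For the closest pair of all, $B(G_{31})$ and $\Br_6$, we use the method in its original form.

Several ingredients have precedents. For the discrete groups, abelianisations of the subgroups that we use were studied by Beck \cite{Beck}, and torsion in the quotient by the commutator subgroup of the pure braid group by Marin \cite{MarinCryst}. The quotient by the centre is a source of invariants in \cite{Paris,CM,GHP}. The proof of Theorem~\ref{thm:isom} uses a device that goes back to Baumslag \cite{Baumslag}.

We do not use the results of \cite{GHP,HNRSV}, the residual finiteness of the exceptional braid groups, or any computer calculation. We have not classified the completions for reducible $W$.

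\section{Notation and preliminary lemmas}\label{sec:notation}

We write $\wh{G}$ for the profinite completion of $G$, and $G^{\ab}$ for its abelianisation. Standard facts on profinite groups can be found in \cite{RZ}. An isomorphism $\wh{G}\to\wh{G'}$ induces a bijection between the homomorphisms from $G$ and from $G'$ to any finite group. Corresponding homomorphisms have the same image, and their kernels have isomorphic completions. For finitely generated groups, these kernels therefore have isomorphic abelianisations.

Throughout, $W$ is irreducible of rank $r=\dim V$, and $\A$ is its set of reflecting hyperplanes. We fix a $W$-invariant Hermitian inner product on $V$ and a base point $v_0\in M$, and put $B=B(W)$ and $P=\pi_1(M)$. An element $x\in B$ is represented by a path in $M$ from $v_0$ to $\bar{x}v_0$, where $x\mapsto\bar{x}$ is the surjection $B\to W$ with kernel $P$. This surjection extends to $\wh{B}$. For $U\leq W$ we denote by $B_U$ the inverse image of $U$ in $B$. Its inverse image in $\wh{B}$ is $\wh{B_U}$.

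We put $\xi(t)=\exp(2\pi i t)$ for $t\in\Q$. Since $(\Q\otimes\wh{\Z})/\wh{\Z}=\Q/\Z$, the root of unity $\xi(t)$ is also defined for $t\in\Q\otimes\wh{\Z}$.

The centre of $W$ consists of scalars, and its order $z$ is the greatest common divisor of the degrees of $W$. The path $s\mapsto\exp(2\pi i s/z)v_0$ ($0\leq s\leq 1$) defines a central element $\beta$ of $B$, with $\beta^z\in P$.

For $H\in\A$, choose a linear form $\alpha_H$ with kernel $H$. Let $O\subseteq\A$, let $U$ be a subgroup of $W$ that preserves $O$, and put $f_O=\prod_{H\in O}\alpha_H$. Then $f_O(uv)=\chi_O(u)f_O(v)$ for a linear character $\chi_O$ of $U$.

\begin{definition}
The \emph{winding number} of $x\in B_U$ about $O$ is
\[
\omega_O(x)=\frac{1}{2\pi i}\int_x\frac{df_O}{f_O}.
\]
We write $\omega_H$ for $\omega_{\{H\}}$.
\end{definition}

The form $df_O/f_O$ is closed and $U$-invariant, so $\omega_O$ is a homomorphism $B_U\to|U|^{-1}\Z$. It extends continuously to $\wh{B_U}\to|U|^{-1}\wh{\Z}$, and
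\begin{equation}\label{eq:char}
\xi(\omega_O(x))=\chi_O(\bar{x})\qquad(x\in\wh{B_U}).
\end{equation}
When $O=\{H\}$, the right hand side is the scalar by which $\bar{x}$ acts on $V/H$. On $\wh{P}$ we have $\omega_O=\sum_{H\in O}\omega_H$.

We need two facts from \cite[Section 2]{BMR}. First, the maps $\omega_H$ identify $P^{\ab}$ with $\Z^{\A}$, the standard basis being given by meridians of the hyperplanes. Second, for a $W$-orbit $O$ let $m_O$ be the order of the pointwise stabiliser of any of its members. Then the maps $m_O\omega_O$ identify $B^{\ab}$ with $\Z^{\A/W}$. We denote the class of $x\in\wh{B}$ in $\wh{\Z}^{\A/W}$ by $[x]$. In particular
\begin{equation}\label{eq:beta}
[\beta]=\left(m_O|O|/z\right)_{O\in\A/W}.
\end{equation}

The next three lemmas contain all that we need about the abelianisations of the subgroups $B_U$.

\begin{lemma}\label{lem:split}
Let $U\leq W$, and suppose that $f_O$ is $U$-invariant for every $U$-orbit $O$ on $\A$. Then $B_U^{\ab}\cong\Z^{\A/U}\oplus U^{\ab}$.
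\end{lemma}
\begin{proof}
Let $L$ be the image of $P$ in $B_U^{\ab}$, so that $B_U^{\ab}/L\cong U^{\ab}$. Meridians of hyperplanes in the same $U$-orbit are conjugate in $B_U$, so $L$ is generated by one meridian for each orbit. By \eqref{eq:char} the maps $\omega_O$ take integer values, and so they define a homomorphism $B_U^{\ab}\to\Z^{\A/U}$. It takes our generators of $L$ to the standard basis. Hence $L\cong\Z^{\A/U}$, and $L$ is a direct summand.
\end{proof}

\begin{lemma}\label{lem:centre}
If $y$ lies in the centre of $\wh{P}$, then $\omega_H(y)$ is the same for all $H\in\A$.
\end{lemma}
\begin{proof}
Let $H$ and $H'$ be distinct hyperplanes whose normal lines are not orthogonal, and put $X=H\cap H'$. A reflection in $H$ takes $H'$ to a third hyperplane containing $X$, so the number $k$ of members of $\A$ that contain $X$ is at least $3$.

These $k$ hyperplanes give $k$ points of the projective line $\mathbb{P}(V/X)$, and $M$ maps to the complement $Y$ of those points. This map is the inclusion of $M$ as a Zariski open subset of the complement of the $k$ hyperplanes, followed by a fibre bundle with connected fibre. So it induces a surjection from $P$ to $F=\pi_1(Y)$, which is free of rank $k-1\geq 2$. Since $\wh{F}$ has trivial centre, $y$ has trivial image in $\wh{F}$. The function $\alpha_H/\alpha_{H'}$ factors through $Y$, so $\omega_H-\omega_{H'}$ factors through $\wh{F}$. Hence $\omega_H(y)=\omega_{H'}(y)$.

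As $W$ is irreducible, any two hyperplanes are joined by a chain of non-orthogonal pairs, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:root}
Let $x\in\wh{B}$ have a positive power that is central in $\wh{B}$, and put $w=\bar{x}$. Then there is a unique $t\in\Q\otimes\wh{\Z}$ with $[x]=tz[\beta]$. Put $\zeta=\xi(t)$. If $j\geq 1$ and $w^j$ stabilises some $H\in\A$, then $w^j$ acts on $V/H$ as the scalar $\zeta^j$.
\end{lemma}
\begin{proof}
Choose $m\geq 1$ such that $x^m$ is central and lies in $\wh{P}$. By Lemma~\ref{lem:centre} there is $c\in\wh{\Z}$ with $\omega_H(x^m)=c$ for all $H$. Put $t=c/m$. If $w^j$ preserves $O\subseteq\A$, then we may compute in the subgroup $\wh{B_U}$ with $U=\langle w^j\rangle$, and we find that
\[
m\,\omega_O(x^j)=\omega_O(x^{mj})=jc|O|.
\]
Hence $\omega_O(x^j)=jt|O|$. Taking $j=1$ and $O$ a $W$-orbit, and comparing with \eqref{eq:beta}, gives $[x]=tz[\beta]$. This determines $t$, because $[\beta]$ has a non-zero integer coordinate. Taking $O=\{H\}$ and applying \eqref{eq:char} gives the last assertion.
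\end{proof}

We call $\zeta$ the \emph{multiplier} of $x$.

\section{Explicit isomorphisms between the completions of the groups $B(2e,e,n)$}\label{sec:isoms}

Let $n\geq 3$. The group $B(2,1,n)$ is the fundamental group of the space of configurations of $n$ points in $\C^*$. By \cite{KP}, it is the semidirect product of the Artin group of type $\widetilde{\mathsf{A}}_{n-1}$, on generators $a_i$ ($i\in\Z/n\Z$), by an infinite cyclic group $\langle\rho\rangle$, with $\rho a_i\rho^{-1}=a_{i+1}$. Here $\rho$ rotates the configuration of $n$th roots of unity through $2\pi/n$. Let $\kappa:B(2,1,n)\to\Z$ be the homomorphism with $\kappa(a_i)=0$ and $\kappa(\rho)=1$.

The group $B(2e,e,n)$ is $\kappa^{-1}(e\Z)$; see \cite{BMR} and \cite[Section 4]{CM}. So it is generated by the $a_i$ and $\tau=\rho^e$, with defining relations
\begin{equation}\label{eq:pres}
\begin{gathered}
a_ia_{i+1}a_i=a_{i+1}a_ia_{i+1},\qquad a_ia_j=a_ja_i\quad(j\neq i\pm1),\\
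\tau a_i\tau^{-1}=a_{i+e}.
\end{gathered}
\end{equation}
We abbreviate $B(2e,e,n)$ to $\Gamma_{e,n}$. As observed in \cite{CM}, the presentation shows that $\Gamma_{e,n}\cong\Gamma_{e',n}$ when $e\equiv\pm e'\pmod n$.

\begin{proof}[Proof of Theorem~\ref{thm:isom}]
The residues of $e$ and $e'$ generate the same subgroup of $\Z/n\Z$, so they differ by multiplication by a unit of $\Z/n\Z$. That unit lifts to a unit $u$ of $\wh{\Z}$, and then $ue\equiv e'\pmod n$.

Let $a_i',\tau'$ be the generators of $\Gamma_{e',n}$. We define elements of $\wh{\Gamma_{e,n}}$ by
\[
\phi(a_i'):=a_i,\qquad\phi(\tau'):=\tau^u.
\]
Since $\tau^n$ is central, conjugation by $\tau^u$ depends only on $u$ modulo $n$, and so $\tau^ua_i\tau^{-u}=a_{i+ue}=a_{i+e'}$. The other relations of $\Gamma_{e',n}$ clearly hold. So $\phi$ extends to a continuous homomorphism $\wh{\Gamma_{e',n}}\to\wh{\Gamma_{e,n}}$.

In the same way, $\psi(a_i):=a_i'$ and $\psi(\tau):=(\tau')^{u^{-1}}$ define a continuous homomorphism in the opposite direction. Both composites fix the generators, and so $\phi$ and $\psi$ are mutually inverse.
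\end{proof}

\section{Proving non-isomorphism}\label{sec:nonisoms}

We prove Theorem~\ref{thm:nonisom} in Subsections~\ref{sub:inv}--\ref{sub:g31}, and Corollary~\ref{cor:marin} in Subsection~\ref{sub:genuine}. The four parts of the list in the theorem are as follows. The groups in (1) have $r\leq 2$, and the others have $r\geq 3$. For those in (2), $W$ has two orbits on $\A$. For those in (3) and (4) it has one, and its reflections have order $2$. Numerical data on reflection groups are taken from the tables in \cite{BMR,LT}.

\subsection{Two invariants of the completion}\label{sub:inv}

Define $C(W):=B^{\ab}/\langle[\beta]\rangle$. This finitely generated abelian group can be read off from \eqref{eq:beta}.

\begin{proposition}\label{prop:C}
The abelianisation of $\wh{B}/Z(\wh{B})$ is $\wh{C(W)}$, and so $\wh{B}$ determines $C(W)$. If $x\in\wh{B}$ has a central positive power and multiplier $\zeta$, then the image of $x$ in $\wh{C(W)}$ has the same order as $\zeta^z$.
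\end{proposition}
\begin{proof}
In the notation of Lemma~\ref{lem:root}, $j[x]$ lies in $\wh{\Z}[\beta]$ if and only if $jtz\in\wh{\Z}$, that is, if and only if $\zeta^{jz}=1$. This proves the second statement.

If $x$ is central, then $\bar{x}$ is a scalar in $W$, which equals $\zeta$ by Lemma~\ref{lem:root}. So $\zeta^z=1$ and $[x]\in\wh{\Z}[\beta]$. Since $\beta$ is central, the image of $Z(\wh{B})$ in $\wh{B}^{\ab}$ is exactly $\wh{\Z}[\beta]$, which proves the first statement.
\end{proof}

\begin{definition}
Let $\Omega(W)$ be the set of integers $k\geq 1$ for which there exists $x\in\wh{B}$ such that $x^k$ is central and the image of $x$ in $\wh{C(W)}$ has order exactly $k$.
\end{definition}

By Proposition~\ref{prop:C}, $\Omega(W)$ depends only on $\wh{B}$. Passing to powers of $x$ shows that it is closed under taking divisors.

Recall that $d$ is a \emph{regular number} for $W$ if some element of $W$ has an eigenvector in $M$ with eigenvalue $\xi(1/d)$. We shall also use the following result of Springer \cite[Theorem 3.4]{Springer}. An eigenspace of an element of $W$, for an eigenvalue of order $d$, has dimension at most the number of degrees of $W$ that are divisible by $d$.

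\begin{lemma}\label{lem:omega}
\begin{itemize}
\item[(i)] If $d$ is a regular number, then $d/\gcd(d,z)\in\Omega(W)$.
\item[(ii)] Let $p$ be a prime dividing $z$, let $q$ be the largest power of $p$ dividing $z$, and let $\nu$ be the number of degrees divisible by $pq$. If $p\in\Omega(W)$, then $r\leq p\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Take the eigenvector as $v_0$. The path $s\mapsto\exp(2\pi is/d)v_0$ defines $x\in B$. For $k=d/\gcd(d,z)$ we have $x^k=\beta^{z/\gcd(d,z)}$, which is central. Also $x^d=\beta^z$, so $x$ has multiplier $\xi(1/d)$, and $\xi(z/d)$ has order $k$. Now apply Proposition~\ref{prop:C}.

(ii) Let $x$ be as in the definition of $\Omega(W)$ with $k=p$. Let $w=\bar{x}$, and let $\zeta$ be the multiplier. Since $\zeta^z$ has order $p$, the order of $\zeta$ is divisible by $pq$. The element $w^p$ is a scalar, and it equals $\zeta^p$ by Lemma~\ref{lem:root}. So every eigenvalue of $w$ is one of the $p$ roots of $\lambda^p=\zeta^p$. As $p$ divides $q$, each of these has order divisible by $pq$. By Springer's bound each eigenspace has dimension at most $\nu$, and hence $r\leq p\nu$.
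\end{proof}

\subsection{The groups of rank at most two}

\begin{proposition}\label{prop:rank}
The group $\wh{B}$ has a closed subgroup isomorphic to $\wh{\Z}^3$ if and only if $r\geq 3$.
\end{proposition}
\begin{proof}
If $r\leq 2$, then $M$ is $\C^*$ or the product of $\C^*$ with a punctured projective line. So $\wh{P}\cong\wh{\Z}\times\wh{F}$ with $F$ free, and this has cohomological dimension at most $2$. A copy of $\wh{\Z}^3$ in $\wh{B}$ would meet $\wh{P}$ in another copy of $\wh{\Z}^3$, of cohomological dimension $3$, which is impossible.

Let $r\geq 3$. Choose distinct $H,H'\in\A$, and $H''\in\A$ not containing $X=H\cap H'$. Take a small ball of complex dimension $2$, transverse to $X$ and centred at a generic point of $X$. It meets $M$ in the complement of finitely many lines through its centre. In the fundamental group of that complement, let $x$ be a meridian of $H$, and let $y$ be the central element given by scalar rotation. We regard these as elements of $P$. Then $x$, $y$ and $\beta^z$ commute, and $(\omega_H,\omega_{H'},\omega_{H''})$ maps them to $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$. So the closed subgroup that they generate is isomorphic to $\wh{\Z}^3$.
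\end{proof}

This separates the groups in (1) from all of the others. Within (1), formula \eqref{eq:beta} gives the following values, which are pairwise non-isomorphic.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$W$ & $C(W)$\\
\hline
rank one & $0$\\
$G(m,m,2)$, $m$ odd & $\Z/2m\Z$\\
$G(m,m,2)$, $m=2k\geq 4$ & $\Z\oplus\Z/k\Z$\\
$G(4,2,2)$ & $\Z^2$\\
$G_{12}$ & $\Z/12\Z$\\
$G_{22}$ & $\Z/15\Z$\\
\hline
\end{tabular}
\end{center}
From now on $r\geq 3$. The group $C(W)$ is infinite for the groups in (2) and finite for those in (3) and (4), so we may treat (2) on its own.

\subsection{The groups with two orbits of hyperplanes}

For $W=G(2g,g,n)$ with $g$ dividing $n$, we have $z=2g$, and the orbits have sizes $n$ and $gn(n-1)$. So $[\beta]=(n/g,\,n(n-1))$, and
\[
C(W)\cong\Z\oplus\Z/(n/g)\Z.
\]
For the discrete groups, the invariant $n/g$ appears in \cite[Section 4]{CM}. For $G_{28}$, which is the Weyl group of type $\mathsf{F}_4$, we have $[\beta]=(12,12)$ and $C(W)\cong\Z\oplus\Z/12\Z$.

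To recover $n$ we consider homomorphisms to symmetric groups, as in \cite{BHNR}. We use the theorem of Lin \cite[Theorem A]{Lin} that, for $n\geq 5$ and $k<n$, every homomorphism $\Br_n\to\Sym(k)$ has cyclic image.

\begin{proposition}\label{prop:degree}
The least $k$ for which there is a homomorphism $B\to\Sym(k)$ with non-abelian image is $n$ when $B=\Gamma_{g,n}$ with $n\geq 5$. It is $3$ when $B$ is $\Gamma_{g,3}$, $\Gamma_{g,4}$ or $B(G_{28})$.
\end{proposition}
\begin{proof}
The group $\Gamma_{g,n}$ maps onto $G(2g,g,n)$ and hence onto $\Sym(n)$, and $\Sym(4)$ maps onto $\Sym(3)$. We map the Artin group of type $\mathsf{F}_4$ onto $\Sym(3)$ by sending its four generators, in order along the diagram, to $(1,2)$, $(2,3)$ and the identity twice. This proves the second statement and the upper bound in the first.

Let $n\geq 5$ and $k<n$, and let $\sigma:\Gamma_{g,n}\to\Sym(k)$ be a homomorphism. Two elements that both commute and satisfy the braid relation are equal. So Lin's theorem gives $\sigma(a_1)=\cdots=\sigma(a_{n-1})$. Now $a_n$ commutes with $a_2$ and satisfies the braid relation with $a_1$, so $\sigma(a_n)=\sigma(a_1)$ too. By \eqref{eq:pres}, $\sigma(\tau)$ commutes with this common value, and the image of $\sigma$ is abelian.
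\end{proof}

So when $n\geq 5$ the completion determines $n$ and $n/g$, and separates $\Gamma_{g,n}$ from every other group in (2). The remaining groups are
\[
\Gamma_{1,3},\quad\Gamma_{3,3},\quad\Gamma_{1,4},\quad\Gamma_{2,4},\quad\Gamma_{4,4},\quad B(G_{28}),
\]
and for these the torsion subgroup of $C(W)$ has order $3,1,4,2,1,12$, respectively.

It remains to separate $\Gamma_{3,3}$ from $\Gamma_{4,4}$, and we do so by counting surjections to $\Sym(3)$. In both groups $\tau$ is central, so it maps to the identity. The $a_i$ are conjugate and their images generate, so they map to transpositions. Any two transpositions in $\Sym(3)$ satisfy the braid relation, and they commute only if they are equal. Hence $\Gamma_{3,3}$ has $3^3-3=24$ surjections, whereas $\Gamma_{4,4}$ has $3^2-3=6$. This deals with (2).

\subsection{The groups $B(e,e,n)$}

For the groups in (3) and (4), $C(W)$ is cyclic of order
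\[
\ell:=2|\A|/z.
\]
Let $W=G(e,e,n)$ be as in (3), and put
\[
g=\gcd(e,n),\qquad a=(n-1)e/g,\qquad b=n/g.
\]
Then $a$ and $b$ are coprime. We have $z=g$ and $|\A|=en(n-1)/2$, and so
\begin{equation}\label{eq:ell}
\ell=n(n-1)e/g=na=(n-1)eb.
\end{equation}
When $e=1$, the space $V$ is the subspace of $\C^n$ on which the coordinates sum to zero. The arguments below include this case.

\begin{proposition}\label{prop:een}
The set $\Omega(G(e,e,n))$ consists of the divisors of $a$ together with the divisors of $b$.
\end{proposition}
\begin{proof}
A vector $v\in V$ lies in $M$ exactly when the numbers $v_i^e$ are distinct.

For $\zeta=\xi(1/((n-1)e))$, the vector $v=(1,\zeta,\ldots,\zeta^{n-2},0)$ lies in $M$, and $\zeta v=wv$ for some $w\in G(e,1,n)$. By adjusting the last diagonal entry of $w$ we may take $w\in W$.

For $\zeta=\xi(1/n)$, choose $v$ so that the $v_i^e$ form a set of $n$ distinct non-zero numbers that is invariant under multiplication by $\zeta^e$. Again $\zeta v=wv$ for some $w\in G(e,1,n)$. Comparing the products of the coordinates on the two sides shows that $w\in W$.

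So $(n-1)e$ and $n$ are regular numbers, and $a,b\in\Omega(W)$ by Lemma~\ref{lem:omega}\,(i).

Conversely, let $x\in\wh{B}$ have a central positive power and multiplier $\zeta$, and put $w=\bar{x}$. By Proposition~\ref{prop:C} it is enough to prove that
\[
\zeta^{(n-1)e}=1\quad\text{or}\quad\zeta^n=1.
\]
Suppose that $w^j$ multiplies two of the standard basis vectors of $\C^n$, say the $i$th and the $i'$th, by the same scalar $\lambda$. Then it stabilises the hyperplane $H$ given by $v_i=v_{i'}$, and acts as $\lambda$ on $V/H$. So $\lambda=\zeta^j$ by Lemma~\ref{lem:root}. We apply this observation to the cycles of the permutation that underlies $w$.

If there are at least two fixed points, we take $j=e$ and obtain $\zeta^e=1$. Otherwise, consider a cycle of length $l\geq 2$, and let $\eta$ be the product of the non-zero entries of $w$ along it. Taking $j=l$ gives $\zeta^l=\eta$, which is an $e$th root of unity. If there is exactly one fixed point, then the lengths $l$ sum to $n-1$, and so $\zeta^{(n-1)e}=1$. If there is none, then $\zeta^n$ is the product of all of the non-zero entries of $w$, which is $1$.
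\end{proof}

Now suppose that two groups in (3), with parameters $(e,n)$ and $(e',n')$, have isomorphic completions. Then $\ell=\ell'$. Since $a$ and $b$ are coprime, as are $a'$ and $b'$, Proposition~\ref{prop:een} shows that $(a',b')$ is either $(a,b)$ or $(b,a)$.

In the first case, \eqref{eq:ell} gives $n=n'$ and then $e=e'$. In the second case it gives $n'=(n-1)e$ and $n=(n'-1)e'$. We may assume that $n\leq n'$. As $n'\geq 3$, this forces $e'=1$ and $n'=n+1$. Then $(n-1)e=n+1$, so $(e,n)=(2,3)$, which is excluded from (3). Hence the groups in (3) have pairwise non-isomorphic completions.

\subsection{The exceptional groups with one orbit of hyperplanes}

The table gives the data for the groups in (4). Here $|\A|$ is the sum of the degrees minus the rank. The fourth column lists the regular numbers that we need (see \cite{Springer,BMR}), and the last column lists the elements of $\Omega(W)$ that they provide by Lemma~\ref{lem:omega}\,(i).

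\begin{center}
\small
\begin{tabular}{|l|l|r|l|l|}
\hline
$W$ & degrees & $\ell$ & regular & in $\Omega(W)$\\
\hline
$G_{23}$ ($\mathsf{H}_3$) & $2,6,10$ & $15$ & $6$ & $3$\\
$G_{24}$ & $4,6,14$ & $21$ & & \\
$G_{27}$ & $6,12,30$ & $15$ & & \\
$G_{29}$ & $4,8,12,20$ & $20$ & & \\
$G_{30}$ ($\mathsf{H}_4$) & $2,12,20,30$ & $60$ & $12,20,30$ & $6,10,15$\\
$G_{31}$ & $8,12,20,24$ & $30$ & $24$ & $6$\\
$G_{33}$ & $4,6,10,12,18$ & $45$ & & \\
$G_{34}$ & $6,12,18,24,30,42$ & $42$ & & \\
$G_{35}$ ($\mathsf{E}_6$) & $2,5,6,8,9,12$ & $72$ & $8,9,12$ & $8,9,12$\\
$G_{36}$ ($\mathsf{E}_7$) & $2,6,8,10,12,14,18$ & $63$ & & \\
$G_{37}$ ($\mathsf{E}_8$) & $2,8,12,14,18,20,24,30$ & $120$ & $20,24,30$ & $10,12,15$\\
\hline
\end{tabular}
\end{center}

In Lemma~\ref{lem:omega}\,(ii), the triple $(p,q,\nu)$ can be taken to be $(3,3,0)$ for $G_{27}$, $(2,4,1)$ for $G_{29}$, and $(2,2,2)$ for $G_{34}$. In each case $r>p\nu$, and so
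\begin{equation}\label{eq:not}
3\notin\Omega(G_{27}),\qquad 2\notin\Omega(G_{29}),\qquad 2\notin\Omega(G_{34}).
\end{equation}
The only two rows of the table with the same $\ell$ are those of $G_{23}$ and $G_{27}$, and $3$ lies in $\Omega(G_{23})$ but not in $\Omega(G_{27})$. So the groups in (4) have pairwise non-isomorphic completions.

Suppose now that $B(W)$, with $W$ in the table, has the same completion as a group $B(e,e,n)$ in (3). By \eqref{eq:ell}, $\ell$ is divisible by $n(n-1)$. In particular $\ell$ is even, which excludes $G_{23}$, $G_{24}$, $G_{27}$, $G_{33}$ and $G_{36}$.

Let $W$ be $G_{30}$, $G_{35}$ or $G_{37}$. Each of the three numbers in the last column divides $a$ or $b$. Two of them with a common factor must divide the same one of $a$ and $b$, and it follows that all three do. Their least common multiple is $30$, $72$ or $60$, respectively, which exceeds $\ell/3$ in each case. But $n\geq 3$ and $(n-1)e\geq 3$, so $a,b\leq\ell/3$ by \eqref{eq:ell}. This is a contradiction.

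If $W=G_{29}$, then $n(n-1)$ divides $20$, so $n=5$ and $a=4$. If $W=G_{34}$, then $n(n-1)$ divides $42$, so $(n,a)$ is $(3,14)$ or $(7,6)$. In all of these cases $2\in\Omega(G(e,e,n))$, which contradicts \eqref{eq:not}.

Finally let $W=G_{31}$. Then $n(n-1)$ divides $30$, so $(n,a)$ is $(3,10)$ or $(6,5)$. Since $6\in\Omega(G_{31})$, we must have $n=b=6$, and then $e=1$ by \eqref{eq:ell}. So just one pair remains.

\subsection{The groups $B(G_{31})$ and $\Br_6$}\label{sub:g31}

Here we compare the abelianisations of the kernels of surjections to $\Sym(6)$. Artin \cite{Artin} proved that every surjection $\Br_6\to\Sym(6)$ is the standard one followed by an automorphism of $\Sym(6)$. So the only normal subgroup of $\Br_6$ with quotient $\Sym(6)$ is the pure braid group, whose abelianisation is $\Z^{15}$. The next proposition therefore completes the proof of Theorem~\ref{thm:nonisom}.

\begin{proposition}\label{prop:g31}
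The group $B(G_{31})$ has a normal subgroup with quotient $\Sym(6)$ and abelianisation $\Z^{15}\oplus(\Z/2\Z)^5$.
\end{proposition}
\begin{proof}
In suitable coordinates, $W=G_{31}$ is generated by $G(4,2,4)$ and the orthogonal reflection $s$ of order $2$ in the hyperplane $v_1+v_2+v_3+v_4=0$; see \cite{LT}. It has order $46080$, its centre is generated by the scalar $i$, and it is transitive on its $60$ hyperplanes.

Let $U\leq G(4,2,4)$ be generated by the scalar $i$, the diagonal matrices of determinant $1$ with entries $\pm1$, and the permutation matrices of the double transpositions. This group is irreducible of order $64$, with $[U,U]=\{\pm1\}$ and $U^{\ab}\cong(\Z/2\Z)^5$.

We recall the classical fact that $U$ is normal in $W$ with quotient $\Sym(6)$. A direct check shows that $G(4,2,4)$ normalises $U$. The reflection $s$ commutes with all permutation matrices, and it conjugates $\mathrm{diag}(1,1,-1,-1)$ to the product of $\mathrm{diag}(-1,-1,1,1)$ with the matrix of $(1,2)(3,4)$. So $s$ also normalises $U$.

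The commutator map is a non-degenerate alternating form on $U/\langle i\rangle\cong\mathbb{F}_2^4$, and it is preserved by $W$. An element of $W$ that acts trivially on $U/\langle i\rangle$ multiplies the elements of $U$ by a character of $U/\langle i\rangle$, and so it induces an inner automorphism of $U$. By Schur's lemma it lies in $UZ(W)=U$. So $W/U$ embeds in $\mathrm{Sp}_4(2)\cong\Sym(6)$, and both groups have order $720$.

The four coordinate hyperplanes form a $U$-orbit $O$, and $f_O=v_1v_2v_3v_4$ is fixed by each generator of $U$. Since $W$ normalises $U$ and is transitive on $\A$, there are $15$ orbits of $U$ on $\A$, and the polynomial of each is $U$-invariant. Lemma~\ref{lem:split} now gives $B_U^{\ab}\cong\Z^{15}\oplus(\Z/2\Z)^5$, and $B/B_U\cong W/U\cong\Sym(6)$.
\end{proof}

\begin{remark}
For the diagonal subgroup $U$ of $G(e,e,n)$ with $n\geq 3$, the polynomials $f_O$ are the $v_i^e-v_j^e$, and Lemma~\ref{lem:split} gives $B_U^{\ab}\cong\Z^{n(n-1)/2}\oplus(\Z/e\Z)^{n-1}$. For $(e,n)=(2,6)$ this is the group in Proposition~\ref{prop:g31}, and $\ell=30$ as well. So the comparison just made would not have separated $B(G_{31})$ from the Artin group of type $\mathsf{D}_6$; that was done by $\Omega$.
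\end{remark}

\subsection{Non-isomorphic groups with the same completion}\label{sub:genuine}

We return to the notation of Section~\ref{sec:isoms}. Let $\mathcal{M}$ be the extended mapping class group of the Riemann sphere, punctured at $0$, $\infty$ and the $n$th roots of unity. The quotient $\overline{\Gamma}=\Gamma_{1,n}/\langle\rho^n\rangle$ is the subgroup of $\mathcal{M}$ that preserves orientation and fixes $0$ and $\infty$, with $\rho$ mapping to the rotation through $2\pi/n$ \cite{CC}. Korkmaz \cite{Korkmaz} proved that, for a sphere with at least five punctures, every isomorphism between subgroups of finite index in the extended mapping class group is the restriction of an inner automorphism.

\begin{lemma}\label{lem:genuine}
Let $n\geq 3$, and let $e$ and $e'$ be coprime to $n$. If $\Gamma_{e,n}\cong\Gamma_{e',n}$, then $e\equiv\pm e'\pmod n$.
\end{lemma}
\begin{proof}
We regard both groups as subgroups of $\Gamma_{1,n}$. Their centres are $\langle\rho^{en}\rangle$ and $\langle\rho^{e'n}\rangle$ (see \cite[Section 4]{CM}), and in both cases the quotient by the centre is $\overline{\Gamma}$. So an isomorphism $\phi:\Gamma_{e,n}\to\Gamma_{e',n}$ induces an automorphism $\bar\phi$ of $\overline{\Gamma}$. Moreover $\phi(\rho^e)^n=\rho^{\pm e'n}$, and hence $\kappa(\phi(\rho^e))=\pm e'$.

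By Korkmaz's theorem, $\bar\phi$ is conjugation by some $h\in\mathcal{M}$. The punctures fixed by all of $\overline{\Gamma}$ are $0$ and $\infty$, so $h$ preserves $\{0,\infty\}$. Hence $h$ is the product of an element of $\overline{\Gamma}$ and an element of the group generated by $v\mapsto\bar{v}$ and $v\mapsto1/v$. Both of these maps conjugate the rotation $\rho$ to its inverse. So $\bar\phi(\rho)$ is conjugate in $\overline{\Gamma}$ to $\rho^{\pm1}$.

The reduction of $\kappa$ modulo $n$ factors through $\overline{\Gamma}$. It follows that $\kappa(\phi(\rho^e))\equiv\pm e\pmod n$, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:marin}]
The groups $\Gamma_{e,n}$ are residually finite, because they are subgroups of $B(2,1,n)$, which embeds in $\Br_{n+1}$. The first statement now follows from Theorem~\ref{thm:isom} and Lemma~\ref{lem:genuine}.

An irreducible Artin group of spherical type that is not of type $\mathsf{B}_n$ with $n\geq 3$ is isomorphic to $B(G_{28})$ or to a group in (1), (3) or (4). By Theorems~\ref{thm:isom} and~\ref{thm:nonisom}, together with (a)--(c), it is determined by its finite quotients in the stated class.

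By the same results, the groups in that class with the same finite quotients as $\Gamma_{1,n}$ are, up to isomorphism, the $\Gamma_{e,n}$ with $e$ coprime to $n$. By Lemma~\ref{lem:genuine} and the observation after \eqref{eq:pres}, these are all isomorphic exactly when $\pm1$ are the only units of $\Z/n\Z$. For $n\geq 3$, this happens exactly when $n$ is $3$, $4$ or $6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin} E.~Artin, Braids and permutations, Ann. of Math. (2) 48 (1947), 643--649.

\bibitem{Bannai} E.~Bannai, Fundamental groups of the spaces of regular orbits of the finite unitary reflection groups of dimension 2, J. Math. Soc. Japan 28 (1976), 447--454.

\bibitem{BHNR} B.~Baumeister, D.~F.~Holt, G.~Neaime and S.~Rees, Isomorphism and non-isomorphism for interval groups of type $D_n$, arXiv preprint, June 2022.

\bibitem{Baumslag} G.~Baumslag, Residually finite groups with the same finite images, Compositio Math. 29 (1974), 249--252.

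\bibitem{Beck} V.~Beck, Abelianization of subgroups of reflection groups and their braid groups: an application to cohomology, Manuscripta Math. 136 (2011), 273--293.

\bibitem{BMR} M.~Brou\'e, G.~Malle and R.~Rouquier, Complex reflection groups, braid groups, Hecke algebras, J. Reine Angew. Math. 500 (1998), 127--190.

\bibitem{CM} F.~Callegaro and I.~Marin, Homology computations for complex braid groups, J. Eur. Math. Soc. 16 (2014), 103--164; arXiv:1011.4375.

\bibitem{CC} R.~Charney and J.~Crisp, Automorphism groups of some affine and finite type Artin groups, Math. Res. Lett. 12 (2005), 321--333.

\bibitem{DFPR} J.~D.~Dixon, E.~W.~Formanek, J.~C.~Poland and L.~Ribes, Profinite completions and isomorphic finite quotients, J. Pure Appl. Algebra 23 (1982), 227--231.

\bibitem{GHP} F.~Gavazzi, I.~Haladjian and L.~Paris, Smallest quotients and profinite rigidity of irreducible spherical type Artin groups, arXiv:2609.25940.

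\bibitem{HNRSV} S.~Hughes, T.~Ng, K.~Ragosta, N.~Scherich and Y.~Verberne, Spherical and affine Artin groups, finite quotients, and the isomorphism problem, arXiv:2609.27171.

\bibitem{KP} R.~P.~Kent IV and D.~Peifer, A geometric and algebraic description of annular braid groups, Internat. J. Algebra Comput. 12 (2002), 85--97.

\bibitem{Korkmaz} M.~Korkmaz, Automorphisms of complexes of curves on punctured spheres and on punctured tori, Topology Appl. 95 (1999), 85--111.

\bibitem{LT} G.~I.~Lehrer and D.~E.~Taylor, Unitary Reflection Groups, Cambridge University Press, 2009.

\bibitem{Lin} V.~Lin, Braids and permutations, arXiv:math/0404528.

\bibitem{Marin} I.~Marin, Galois actions on complex braid groups, in: Galois--Teichm\"uller Theory and Arithmetic Geometry, Adv. Stud. Pure Math. 63, Math. Soc. Japan, 2012.

\bibitem{MarinCryst} I.~Marin, Crystallographic groups and flat manifolds from complex reflection groups, Geom. Dedicata 182 (2016), 233--247.

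\bibitem{NB} C.-F.~Nyberg-Brodda, Braid groups are not profinitely rigid, arXiv:2607.20859.

\bibitem{OS} P.~Orlik and L.~Solomon, Discriminants in the invariant theory of reflection groups, Nagoya Math. J. 109 (1988), 23--45.

\bibitem{Paris} L.~Paris, Artin groups of spherical type up to isomorphism, J. Algebra 281 (2004), 666--678.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, Profinite Groups, second edition, Springer, 2010.

\bibitem{Springer} T.~A.~Springer, Regular elements of finite reflection groups, Invent. Math. 25 (1974), 159--198.

\end{thebibliography}
\end{document}
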